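# Which Arnol'd tongues of a periodically forced 555-IC oscillator survive strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the circuit equations of a 555-timer oscillator driven by rectangular pulses, and determine which phase-locking rhythms exist when the coupling is strong. Experiments and a piecewise linear model had suggested that all Arnol'd tongues meet at a degenerate codimension-2 point, at normalized forcing frequency 2. It had also been argued that a differential-equation model would produce no such point. We prove that one explicit inequality is necessary and sufficient for the existence of each tongue. For instantaneous pulses the degenerate point does exist, at finite coupling. With ideal diodes, the $q:p$ tongue reaches it if and only if $3p\le 2q$ or $3p-2q$ divides $q-p-1$. In the piecewise linear model the condition is $4p\le 3q$ or $q=p+1$. In both cases the first missing rhythm is $9:7$. A finite pulse width splits the point into infinitely many termination points, which we locate. Beyond them only the $q:1$ tongues remain, and consecutive ones overlap.

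## 1. Introduction

An oscillator that is stimulated at regular intervals often gives up its own pace for a rhythm commensurate with the stimulus. This has been observed in mechanical, electrical and living systems [Glass & Mackey, 1988; Pikovsky *et al.*, 2001]. We speak of a $q:p$ rhythm when the response repeats after $q$ stimuli and $p$ oscillations. The parameter region in which it occurs is its Arnol'd tongue. For weak forcing the tongues are typically arranged like the rational numbers, with a new one between any two.

Less is known about the fate of the tongues under strong forcing. Relaxation oscillators then lead to maps with a discontinuity [Keener, 1980; Derks *et al.*, 2021], and two cases are well understood for contracting maps. If both branches increase, every rational rotation number occurs, which is called period adding. If one increases and the other decreases, only one sequence of overlapping tongues occurs, which is called period incrementing [Avrutin *et al.*, 2011; Gardini *et al.*, 2014; Granados *et al.*, 2017]. The theory of quasi-contractions restricts the possible itineraries without any monotonicity [Gambaudo & Tresser, 1988], but does not say which ones a given family realizes. It is also known that a jump together with a flat piece can make the rotation number skip values [Coutinho, 2018]. Families of tongues issuing from secondary codimension-2 points have been found numerically and experimentally in a hydraulic oscillator [Arce *et al.*, 2018].

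Forced astable circuits and related piecewise linear models were studied by Allen [1983], Tang *et al.* [1983] and Bélair [1986]. The work closest to ours is that of Santillán [2016], who measured the tongues of a pulsed 555 timer and fitted a phase transition curve (PTC) with a flat segment. From tongues of order up to five he concluded that all of them converge to one degenerate point, at normalized forcing frequency (NFF) equal to 2. He expected that a differential-equation model would not have this point, and suggested that the experiment might be hiding separate termination points. He also left open whether a more realistic model would be multistable. His later paper treats mutual coupling [Santillán, 2018].

Here we settle these questions for the circuit equations, and determine which tongues reach the degenerate point in the fitted model as well. The relevant map has a branch that first rises and then falls, so it lies between period adding and period incrementing. Our main tool is an exact existence criterion for such maps (Theorem 1), which to our knowledge is new. Its proof uses the first-return induction familiar from the theory of quasi-contractions. Our formulas for the auxiliary map without a fold are of a known type [Laurent & Nogueira, 2018, 2021], and we rederive them for completeness.

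## 2. Circuit Equations

In the slave oscillator of Santillán [2016], a capacitor C3 charges through a diode and a resistance R3. It discharges through a second resistance of the same value. Pulses enter through a resistance R4 and another diode. We treat the master as an ideal source of height $V_s$, and each conducting diode as a fixed drop $V_d<V_s/3$.

Measure time in units of R3·C3, and the capacitor voltage $x$ in units of $V_s-V_d$. Then

$$
\dot x=\begin{cases}1-x+\kappa\,w(t)(1-x)&\text{while charging},\\ -x+\kappa\,w(t)(1-x)&\text{while discharging}.\end{cases}\tag{1}
$$

The ingredients are as follows:

- The coupling is $\kappa=\mathrm{R3}/\mathrm{R4}$. The function $w$ equals 1 on the intervals $[nT,nT+\delta)$ and 0 elsewhere.
- Charging stops at $x=b$ and resumes at $x=a$, where $a=V_s/[3(V_s-V_d)]\in[1/3,1/2)$ and $b=2a$. *Ideal diodes* means $a=1/3$.
- The free charging and discharging times are $T_c=\ln\frac{1-a}{1-b}$ and $T_d=\ln2\le T_c$. The free period is $T_0=T_c+T_d$, and $\mathrm{NFF}=T_0/T$.

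We shall use the abbreviations

$$
k=(1+\kappa)\delta,\quad \lambda=e^{-k},\quad c=T_c-k,\quad \mu=\frac{\kappa}{1+\kappa},\quad \nu=\frac{\mu-b}{b},\quad \sigma=e^{-T_0}.\tag{2}
$$

Thus $k$ is the dose delivered by a pulse. The quantity $c$ is the amount by which this dose falls short of a complete charge.

Throughout we assume $\mu>b$, which for ideal diodes means $\mathrm{R4}<\mathrm{R3}/2$. Then $0<\nu\le1/2$. Also $\sigma\le1/4$, with equality for ideal diodes. *Instantaneous pulses* are the limit $\delta\to0$ at fixed $k$. All our formulas cover this limit on setting $\mu=1$ and $\delta=0$.

## 3. Phase Transition Curve

Define the phase by $\phi=\ln\frac{1-a}{1-x}$ while charging and by $\phi=T_0-\ln(x/a)$ while discharging. Between pulses $\dot\phi=1$. During a pulse, $x$ relaxes at rate $1+\kappa$ towards 1 if the capacitor is charging, and towards $\mu$ if it is discharging.

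A pulse that starts at phase $\phi$ therefore ends at phase $T_0-\ln(y(\phi)/a)$, where

$$
y(\phi)=\begin{cases}
b\,e^{c-\phi},&0\le\phi\le c,\\
\mu-(\mu-b)e^{c-\phi},&\max(c,0)\le\phi\le T_c,\\
\mu-\lambda(\mu-a\,e^{T_0-\phi}),&T_c\le\phi<T_0 .
\end{cases}\tag{3}
$$

The first line describes pulses that leave the capacitor charging, and is absent if $c<0$. In the second, the threshold $b$ is reached after a time $(T_c-\phi)/(1+\kappa)$, and the rest of the pulse overshoots it. The third describes pulses received while discharging.

Put $y_+=y(0)$ and $y_-=y(T_0^-)=\mu-\lambda(\mu-a)$. The PTC, shifted so as to vanish at 0, is

$$H(\phi)=\ln\frac{y_+}{y(\phi)} .$$

It is continuous on $[0,T_0)$. Its slope on the three pieces is 1, then $-(\mu-y)/y\in[-\nu,0)$, and then a number in $(0,1)$.

Let $A=H(T_0^-)=\ln(y_+/y_-)$. Direct substitution gives

$$
A=c+\ln\frac{b}{y_-}\quad(c\ge0),\qquad
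y_+-y_-=\frac{\lambda(b-a)(1-\mu)}{1-b}\quad(c\le0).\tag{4}
$$

For $c\ge0$ we have $y_-\le1-(1-b)e^c\le b$. Hence $A>\max(c,0)$, except when $\mu=1$ and $c\le0$, in which case $A=0$. In all cases $y\ge y_-$, so $H\le A$.

We measure the forcing period by the detuning

$$s=T_1-T,\qquad T_1=\delta+\ln(y_+/a).$$

If $s>A$, the interval between pulses is shorter than $\ln(y_-/a)$. The voltage then never returns to $a$, and the rhythm is $1:0$.

Suppose $s\le A$. While the capacitor keeps discharging, its voltage at successive pulse onsets is mapped by

$$x\mapsto e^{\delta-T}\,[\mu-\lambda(\mu-x)] .$$

This is an increasing contraction with fixed point at most $a$, so it brings any $x>b$ below $b$. No state of the free cycle leaves a pulse at a higher voltage than the state $x=b$ does. Consequently, after a transient, every pulse finds the oscillator on its free cycle, and the phases obey exactly

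$$
\phi\mapsto H(\phi)-s+T_0 \pmod{T_0}.\tag{5}
$$

Each multiple of $T_0$ removed in (5) counts one oscillation. The $q:p$ tongue is the set of parameters at which (5) has a cycle of least period $q$ with $p$ oscillations. Adding $T_0$ to $T$ turns $q:p$ into $q:(p+q)$, so we need only consider $p\le q$.

Since $\phi-H(\phi)$ is nondecreasing, the $1:1$ tongue is $A-T_0<s\le0$. Thus **$A$ is the distance between the $1:0$ and $1:1$ tongues**.

The last piece of $H$ gives the function $\ell(\psi)=H(\psi+T_0)$, which we extend to all real $\psi$ by the same formula. For $c\ge0$,

$$e^{-\ell(\psi)}=B+\sigma e^{-\psi},\qquad B=(1+\nu)(e^{-c}-2\sigma)=e^{-A}-\sigma .$$

We call the coupling *strong* if $c\le0$, or if $c>0$ and

$$
B+\sigma\ge\tfrac12,\qquad (1-\nu)B(B+\sigma)>2\nu\sigma .\tag{6}
$$

These inequalities hold whenever $0<c\le1/10$. Indeed, then $B>0.4(1+\nu)$ and $B+\sigma>0.65+0.4\nu$. Therefore $(1-\nu)B(B+\sigma)>0.195+0.12\nu>\nu/2\ge2\nu\sigma$.

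At strong coupling $A\le T_d$. For $c>0$ this is the first inequality in (6), and for $c\le0$ it follows from $y_+\le y(T_c)<2y_-$. As $y(T_c)<2y_-$ in both cases, the range of $H$ has length at most $d:=T_d$.

Now take a cycle of (5) with $q\ge2$. A map whose difference quotients lie in $(-1,1]$ has no cycles except fixed points: it would act isometrically on a cycle, and it cannot reflect it. So the number of oscillations between consecutive pulses is not constant along our cycle. It takes two consecutive values, which are 0 and 1 after a shift of $T$ by a multiple of $T_0$.

The numbers $\psi=H(\phi)-s$ along the cycle then have both signs, and so they lie in $[-d,d]$. They form a cycle, with exactly $p$ nonnegative points, of the map

$$
f(\psi)=\begin{cases}\ell(\psi)-s,&-d\le\psi<0,\\ H(\psi)-s,&0\le\psi\le d.\end{cases}\tag{7}
$$

Conversely, every such cycle of $f$ is a $q:p$ rhythm.

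All these cycles satisfy

$$|s|<A.\tag{8}$$

To see this, note that some negative point has a nonnegative image, so $s<A$. Also, some point $\psi\in[0,A-s]$ has a negative image. This gives $s>H(\psi)\ge-\nu(A-s)$, and hence $s>-A$.

## 4. Existence and Termination of the Tongues

The arguments leading to Theorem 1 use only two properties of (7):

- The left branch satisfies $0<\ell'<1$ and $0<\ell(0)=A\le d$. We write $\eta$ for the maximum of $\ell'$ on $[-A,0]$.
- The right branch is continuous and $H(\psi)=\psi$ up to $\max(c,0)<A$. From there on it is nonincreasing, with slope at least $-\nu\ge-1/2$.

### Ordering of the cycles

We first show that the fold of $H$ cannot disturb the order of a cycle.

**Lemma 1.** *Let $u_0<\dots<u_{q-1}$ be a $q:p$ cycle of $f$, with $0<p<q$. Then $f(u_i)=u_{i+p}$, with indices modulo $q$. In particular, $p$ and $q$ are coprime. If $p\ge2$, then $u_{q-2}<c$.*

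*Proof.* Call a map *unimodal* if it increases and then decreases, where either part may be absent. Let $g$ permute cyclically a finite set $X\subset\mathbb R$ made of two nonempty blocks $X^-<X^+$. Suppose that $g$ strictly shrinks distances in $X^-$ and does not enlarge them in $X^+$. Then

$$\operatorname{diam}g(X^-)+\operatorname{diam}g(X^+)<\operatorname{diam}X ,$$

so the two images have disjoint convex hulls. The blocks are not invariant, and therefore

$$g(X^+)<g(X^-).\tag{9}$$

We claim that if $g$ is increasing on one block and unimodal on the other, then it is increasing on both. We use induction on $|X|$. If the blocks have equal size, $g^2$ is a strict contraction that permutes $X^-$, so both are single points.

Otherwise let $Y$ be the larger block, $Y'$ the smaller one, and $Z=g(Y')$. By (9), $Z$ is the outer end of $Y$. The first-return map $g'$ to $X\setminus Z$ equals $g$ on $Y\setminus Z$ and $g^2$ on $Y'$. It is cyclic and has the same metric properties as $g$.

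Applying (9) to $g'$ shows that $g$ sends the lower of the two sets $Z$ and $Y\setminus Z$ entirely below the image of the upper one. Being unimodal on $Y$, it is increasing on the lower set. So $g$ is increasing on at least two of $Y'$, $Z$ and $Y\setminus Z$, and unimodal on the third.

It follows that $g'$ is increasing on one of its blocks and unimodal on the other. By induction it is increasing on both. Hence $g$ is increasing on all three sets, and so on $Y$ and $Y'$.

The claim and (9), applied to $f$, give $f(u_i)=u_{i+p}$. If $p\ge2$, then $H(u_{q-2})<H(u_{q-1})$, which forces $u_{q-2}<c$. ∎

### Reference orbits

Fix a reduced fraction $r=P/Q\in(0,1]$ and put $N=Q-P$. Give the labels $0,\dots,N-1$ the type L, and the labels $N,\dots,Q-1$ the type R. A *step* takes label $i$ to label $i+P$ modulo $Q$. It acts on numbers by $\psi\mapsto\ell(\psi)-s$ if $i$ has type L, and by the unfolded map $\psi\mapsto\psi-s$ if $i$ has type R.

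We record a property of the labels. The pairs $(i,i+1)$ with $i=P-1,\,2P-1,\dots,\,N-1$ modulo $Q$ are all the $Q-1$ adjacent pairs. A single branch carries each of them to the next. This *chain of pairs* uses $N-1$ steps of type L and $P-1$ of type R.

Let $\Phi_r(\cdot\,;s)$ be the composition of $Q$ steps starting at label $N$. The number $\Phi_r(0;s)$ decreases strictly with $s$. It is nonnegative at $s=0$ and negative at $s=A$, so it vanishes at a unique $s_r\in[0,A)$.

At $s=s_r$ we obtain the *reference orbit* $\xi_0,\dots,\xi_{Q-1}$, indexed by label, with $\xi_N=0$. Put $t_r=\xi_{Q-1}$. For $r=1$ we have $s_r=t_r=0$.

For $r<1$ we have $\xi_0=-s_r<0$. The chain of pairs shows that all differences $\xi_{i+1}-\xi_i$ have the same sign, which must be positive. In particular the points of type L lie in $(-A,0)$.

Given coprime $0<p<q$, let $r=P/Q$ be the *upper Farey parent* of $p/q$, defined by

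$$Pq-pQ=1,\qquad 0<Q<q .$$

**Theorem 1.** *Let $0<p<q$ be coprime.*

1. *If $p=1$, there is a stable $q:1$ cycle for an open interval of $s$.*
2. *If $p\ge2$ and $c\le0$, there is no $q:p$ cycle.*
3. *Let $p\ge2$, $c>0$ and $\gamma:=1-\nu\frac{1+\eta}{1-\eta}>0$. A $q:p$ cycle exists for some $s$ if and only if*
$$\Gamma_r:=H(A-s_r)-t_r>0 .$$
*In that case there is a stable one for an open interval of $s$. Moreover, every $s$ with a $q:p$ cycle satisfies*
$$0<s-s_r\le\Gamma_r/\gamma.\tag{10}$$

*Proof.* The reference orbit of $1/q$ is a true cycle of $f$, since its only nonnegative point is 0. If $s$ is lowered slightly, 0 returns to a small positive value. The return map is a contraction, so it acquires a small positive fixed point. This proves part 1. Part 2 follows from Lemma 1.

For part 3 we first compare the labels of $p/q$ with those of $r$. We have $q\ge Q+2$, because $q=Q+1$ would force $P=p=1$. Let $M\in[1,Q]$ be the number of steps that lead from label $Q-1$ to label $N$, so that $(M+1)P\equiv1\pmod Q$. We need three facts.

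**(a)** *Starting from label $q-p$, the first $Q$ steps for $p/q$ have the same types as those in $\Phi_r$. They avoid label $q-1$ and end at label $q-p-1$.*

Step number $n$, counted from 0, has type R exactly when $\lfloor np/q\rfloor>\lfloor(n-1)p/q\rfloor$. Since $np/q=nr-n/(qQ)$, we have $\lfloor np/q\rfloor=\lfloor nr\rfloor$ for $-1\le n<Q$. The congruence $Qp\equiv-1\pmod q$ gives the final label. It also shows that label $q-1$ is first reached after $Q+1<q$ steps.

**(b)** *Starting from label $q-1$, the first $q-1$ steps for $p/q$ have the same types as those for $r$ starting from label $Q-1$.*

Here step $n$ has type R exactly when $\lceil(n+1)p/q\rceil>\lceil np/q\rceil$. Moreover $\lceil np/q\rceil=\lceil nr\rceil$ for $0\le n<q$.

**(c)** *The composition $\Phi_r$ has at most $M$ consecutive steps of type R.*

This is clear if $N=0$. Otherwise each such step lowers the label by $N$. From $(M+1)N\equiv-1\pmod Q$ we get $(M+1)N\ge Q-1$. A run of $M+1$ such steps would therefore have labels $Q-1,\dots,N$. But label $N$ occurs only at the first step of $\Phi_r$.

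*Necessity.* Take a $q:p$ cycle. By Lemma 1, $f$ agrees with the unfolded steps at all of its points except possibly $u_{q-1}$. By (a),

$$\Phi_r(0;s)\le\Phi_r(u_{q-p};s)=u_{q-p-1}<0,$$

so $\Delta=s-s_r>0$.

Follow the reference orbit from 0 and the cycle from $u_{q-p}$. Let $e$ be the positive part of the first minus the second, so that initially $e=0$. A step of type R increases $e$ by at most $\Delta$. A step of type L replaces it by at most $\eta e+\Delta$, since both points lie in $[-A,0]$; for the cycle we use $u_0=u_{q-p}-s>-A$.

By (c) and induction, after each step of type L we have $e\le\Delta(1+\eta M)/(1-\eta)$. After $Q$ steps the two points are $0$ and $u_{q-p-1}$. Applying one more step of type L to both gives

$$0<A-s_r-u_{q-1}\le M\Delta\,\frac{1+\eta}{1-\eta}.\tag{11}$$

Next follow the reference orbit from $t_r$ and the cycle from $u_{q-1}$, for $M$ steps. The first ends at 0. By (b), the second uses steps of the same types and ends at a nonnegative point.

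The unfolded branches increase with slope at most 1. Going backwards, the lead of the cycle over the reference orbit therefore grows by at least $\Delta$ at each step. Undoing also the subtraction of $s$ in the first step, we find

$$H(u_{q-1})-t_r\ge M\Delta .$$

The slope of $H$ is at least $-\nu$, so (11) gives $\Gamma_r\ge M\Delta\gamma\ge\Delta\gamma>0$. This also proves (10).

*Sufficiency.* Suppose $\Gamma_r>0$, and extend $H$ by $H(\psi)=\psi$ for $\psi<0$. Let $\Psi(\cdot\,;s)$ be the composition of the $q$ steps for $p/q$ starting at label $q-p$, but with $H(\psi)-s$ used at label $q-1$.

At $s=s_r$, fact (a) shows that 0 returns to 0 after $Q$ steps. It then goes to $A-s_r$, and next to $H(A-s_r)-s_r>t_r-s_r$. By (b), the remaining steps are those that the reference orbit takes from $t_r-s_r$. They end at reference label $Q-1+(q-Q-1)P\equiv N$. Hence $\Psi(0;s_r)>0$.

On the other hand $\Psi(0;A)<0$, because at $s=A$ the first step gives $-A$ and every step preserves negativity.

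Choose $s'\in(s_r,A)$ with $\Psi(0;s')>0$. Then choose $v>0$ so small that

$$\Phi_r(v;s')<0,\qquad \Psi(v;s')>v,\qquad \Psi(v;A)<v .$$

For some $s\in(s',A)$ we have $\Psi(v;s)=v$. Index the resulting points $u_i$ by label. They satisfy $u_{q-p-1}<0<u_{q-p}=v$.

Now run backwards through the chain of pairs for $p/q$. Positive differences stay positive, since the unfolded branches increase. At the one exceptional pair we use $H(\psi)\le\psi$, which gives $u_{q-2}<H(u_{q-1})\le u_{q-1}$.

So the $u_i$ increase with $i$, and their signs match their types. They lie in $(-A,A)$, and $u_{q-2}<H(u_{q-1})\le c$. They therefore form a true cycle of $f$. This cycle avoids 0 and has a contracting step, so it is stable and persists under small changes of the parameters. ∎

The criterion depends on $p/q$ only through $r$, and each $r$ is the upper parent of infinitely many fractions. By (10), **all these tongues shrink to the same point $s=s_r$** when $\Gamma_r$ decreases to zero at a coupling with $\gamma>0$.

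This point lies on the edge of the $Q:P$ tongue. Indeed, $t_r=H(A-s_r)\le c$ there, so the reference orbit is a true cycle. For $s>s_r$, a $Q:P$ cycle would give the contradiction $u_N\le\Phi_r(u_N;s)<\Phi_r(u_N;s_r)\le u_N$.

### Explicit form of the criterion

For the circuit with $c>0$ we have $\eta=\sigma/[B(B+\sigma)+\sigma]$. The condition $\gamma>0$ is then exactly the second inequality in (6).

Put $z=e^{-\psi}$ and $S=e^{s_r}$. The two steps become $z\mapsto S(B+\sigma z)$ and $z\mapsto Sz$. By the description of the types in (a), the last $n$ steps of $\Phi_r$ include $\lfloor(n+1)(1-r)\rfloor$ steps of type L. So $S$ is the unique positive root of

$$
\sigma^NS^Q+B\sum_{i=1}^{N}\sigma^{i-1}S^{\lceil iQ/N\rceil-1}=1 .\tag{12}
$$

Write $z_i=e^{-\xi_i}$ and $D=z_{Q-1}-Se^{-A}$. For $r=1$ we have $S=1$ and $D=1-e^{-A}$.

For $r<1$ we have $D=S\sigma(z_{N-1}-z_N)$ and $z_{P-1}-z_P=S[B(S-1)+D]$. The chain of pairs multiplies the latter difference by $\sigma^{N-1}S^{Q-2}$ to give $z_{N-1}-z_N$. Solving for $D$ yields

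$$
D=B(S-1)\,\frac{\sigma^NS^Q}{1-\sigma^NS^Q}.\tag{13}
$$

Finally, $e^{-H}=\max\{z,\,(1+\nu)e^{-c}-\nu z\}$ on $[0,d]$, and $D>0$. Theorem 1 thus takes the following form.

**Corollary 1.** *At strong coupling with $c>0$, the circuit has a $q:p$ rhythm with $p\ge2$, for some forcing period, if and only if $p$ and $q$ are coprime and*

$$
K_r:=D-(1+\nu)\left(e^{-c}-Se^{-A}\right)>0 .\tag{14}
$$

For example, take ideal diodes and $r=1$. Substituting $\nu=(\kappa-2)/(2\kappa+2)$, we find that the rhythms $3:2,\ 4:3,\ 5:4,\dots$ exist at strong coupling exactly when

$$e^{(1+\kappa)\delta}<2-\frac{\kappa-2}{\kappa(\kappa+4)} .$$

When equality holds, they all end on the edge $T=T_0-\kappa\delta$ of the $1:1$ tongue.

## 5. Strong-coupling limit

We need the reference orbits for an affine left branch, $\ell(\psi)=A+\sigma\psi$. For $r<1$, summing the contributions of the $Q$ steps gives

$$0=A\sum_{i=0}^{N-1}\sigma^i-s_r\sum_{n=1}^{Q}\sigma^{\lfloor n(1-r)\rfloor}.$$

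The chain of pairs gives $A-s_r-t_r=\sigma^N[(1-\sigma)s_r+A-s_r-t_r]$. Hence

$$
s_r=\frac{A}{\Omega_r},\qquad t_r=A-(1+\theta_r)s_r,\tag{15}
$$

where

$$
\theta_r=\frac{(1-\sigma)\sigma^N}{1-\sigma^N},\qquad
\Omega_r=(1-\sigma)\sum_{n\ge1}\sigma^{\lfloor nN/Q\rfloor}
=(1-\sigma)^2\sum_{i\ge1}\sigma^{i-1}\left(\lceil iQ/N\rceil-1\right).\tag{16}
$$

The two series agree because $\sigma^j=(1-\sigma)\sum_{i>j}\sigma^{i-1}$. Note that $\Omega_r$ is nondecreasing in $r$ and that $\Omega_{n/(n+1)}=n+\sigma$. Also $\Omega_r\ge1+\theta_r$, since $t_r\ge0$.

### The fitted model

The PTC of Santillán [2016] has period 1 and intensity $h$. It equals $\phi+h$ up to $\phi=1/2-h$, then $1/2$ up to $\phi=(1+h)/2$, and then $h+\frac{1-2h}{1+h}\phi$.

For $2-\sqrt3\le h<1/2$, the reduction of Sec. 3 applies to it, with an affine left branch and

$$A=\sigma=\frac{1-2h}{1+h},\qquad c=\tfrac12-h,\qquad d=\frac{1-h}{2},\qquad \nu=0,\qquad s=1-h-\frac1{\mathrm{NFF}} .$$

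These values replace those of (2) in the next theorem only.

**Theorem 2.** *In the fitted model, for every $h\in[5/13,1/2)$, the tongues with $0<p<q$ that are present are exactly those with $p,q$ coprime and*

$$4p\le3q\quad\text{or}\quad q=p+1 .$$

*They converge to $\mathrm{NFF}=2$ as $h\to1/2$.*

*Proof.* Since $t_r<A-s_r$, the condition $\Gamma_r>0$ reduces to $t_r<c$. This holds for $r=1$. For $r<1$, by (15), it reads

$$\Omega_r<(1+\theta_r)\,\frac{4+2\sigma}{1+2\sigma}.$$

If $r>3/4$, then (16) gives $\Omega_r\ge4$. The right side is less than 4 because $\theta_r\le\sigma$, so the condition fails. If $r\le3/4$, then $\Omega_r\le3+\sigma$. The condition then holds because $h\ge5/13$ means $\sigma\le1/6$, so that $(3+\sigma)(1+2\sigma)<4+2\sigma$.

The upper parent of $p/q$ is 1 exactly when $q=p+1$. Otherwise $q\ge4$ or $p/q=1/3$, and the parent is at most $3/4$ exactly when $p/q<3/4$. The cases with $p=1$ are covered by Theorem 1, and convergence follows from (8). ∎

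### The degenerate point of the circuit and its splitting

For instantaneous pulses, $A>0$ when $k<T_c$ and $A=0$ when $k\ge T_c$. So the $1:0$ and $1:1$ tongues first touch at

$$k=T_c,\qquad T=T_d .\tag{17}$$

This is $\mathrm{NFF}=2$ for ideal diodes. By (8), no tongue with $q\ge2$ survives for $k\ge T_c$. We say that a tongue *reaches* the point (17) if it is present for all $k<T_c$ close to $T_c$. It then converges to that point, again by (8).

To include pulses of finite width, put $\varepsilon=1-\mu=1/(1+\kappa)$. Define

$$\chi_1=1-b,\qquad \chi_r=1-\frac{1+b\,\theta_r}{\Omega_r}\quad(r<1).$$

All these numbers are positive.

**Theorem 3.** *Every $q:1$ tongue with $q\ge2$ reaches the point (17). Let $2\le p<q$ be coprime, with upper parent $r$. For $|c|$ and $\varepsilon\ge0$ small enough, depending on $r$, the following hold.*

1. *If $\chi_r>b$, the $q:p$ tongue is absent.*
2. *If $\chi_r<b$, it is present exactly when $c>c_r(\varepsilon)$, where $c_r$ is analytic and*
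$$c_r(\varepsilon)=\frac{(1-2\sigma)\chi_r}{b-\chi_r}\,\varepsilon+O(\varepsilon^2).\tag{18}$$
*For $\varepsilon=0$ it reaches (17). For $\varepsilon>0$ it ends at a point on the edge of the $Q:P$ tongue.*

*For ideal diodes, a tongue with coprime $0<p<q$ reaches (17) if and only if*

$$3p\le2q\quad\text{or}\quad(3p-2q)\mid(q-p-1).\tag{19}$$

*Proof.* The case $p=1$ is part 1 of Theorem 1, and $c\le0$ is part 2. For $c>0$ we expand (14). By (4) and (12), $K_r$ extends analytically to a neighborhood of $c=\varepsilon=0$. Up to terms of second order in $(c,\varepsilon)$,

$$A=\frac{c+(1-2\sigma)\varepsilon}{b},\qquad s_r=\frac{A}{\Omega_r},\qquad D=\theta_rs_r .$$

For $r=1$ the last two are replaced by $s_r=0$ and $D=A$. Since $1+\nu=1/b+O(\varepsilon)$, we obtain

$$b^2K_r=(b-\chi_r)\,c-(1-2\sigma)\chi_r\,\varepsilon+O(c^2+\varepsilon^2).$$

If $\chi_r>b$, this is negative for small $c>0$ and $\varepsilon\ge0$. If $\chi_r<b$, the implicit function theorem gives (18), and (10) identifies the end point.

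Now let $\sigma=1/4$ and $b=2/3$. Then $\chi_1<b$. For $r<1$, the difference $b-\chi_r$ has the sign of $3+2\theta_r-\Omega_r$. Put $J=3P-2Q$, so that $Q=3N+J$.

If $J\le0$, then $r\le2/3$ and $\Omega_r\le2+\sigma<3$. If $J\ge1$, the two series in (16) give

$$\Omega_r=3+(1-\sigma)\sum_{n\ge1}\sigma^{\lfloor nN/J\rfloor}.$$

For $J=1$ this equals $3+\theta_r$. For $J\ge2$ the first term alone contributes at least $(1-\sigma)\sigma^{N-1}\ge3\theta_r$. Thus $\chi_r<b$ when $J\le1$, and $\chi_r>b$ otherwise.

It remains to express $J\le1$ in terms of $p$ and $q$. Put $i=q-p$ and $j=3p-2q$. The relation $Pq-pQ=1$ becomes $iJ-jN=1$.

If $j\le0$, then $J\le1$. If $j\ge1$, then $J\ge1$, and $J=1$ implies $j\mid(i-1)$. Conversely, if $i-1=jn$, then $(2n+1)/(3n+1)$ is the upper parent of $p/q$, and it has $J=1$. ∎

All reduced fractions with $q\le8$ satisfy both (19) and the condition in Theorem 2. The rhythm $9:7$ satisfies neither. A survey of tongues up to order five could therefore not have detected any exception.

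Table 1 lists some of the termination points given by (18).

**Table 1.** Termination points for ideal diodes, to first order in $\varepsilon$.

| Tongues that end together | On the edge of | Value of $c=\ln2-k$ |
|---|---|---|
| $5:2,\ 7:3,\ 9:4,\dots$ | $2:1$ | $\varepsilon/18$ |
| $3:2,\ 4:3,\ 5:4,\dots$ | $1:1$ | $\varepsilon/2$ |
| $5:3,\ 8:5,\ 11:7,\dots$ | $3:2$ | $13\varepsilon/10$ |
| $7:5,\ 11:8,\ 15:11,\dots$ | $4:3$ | $25\varepsilon/2$ |

### Beyond the last termination point

**Theorem 4.** *Let $\delta>0$ and $\kappa<\infty$. The $1:0$ and $1:1$ tongues are separated by the distance $A>0$ given by (4). If moreover $(1+\kappa)\delta\ge T_c$, the following hold.*

1. *The rhythms with $0<p<q$ that occur are exactly the $q:1$ rhythms.*
2. *For every $q\ge1$, stable $q:1$ and $(q+1):1$ rhythms coexist on an open interval of forcing periods.*
3. *As $\mathrm{R4}\to0$ at fixed $\delta$, all $q:1$ tongues with $q\ge2$ converge to $T=\delta+\ln(1/a)$.*

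*Proof.* The separation was shown in Sec. 3. Part 1 follows from Lemma 1 and Theorem 1.

Part 2 is the overlap characteristic of period incrementing [Avrutin *et al.*, 2011], and we check it directly. Take $s=s_{1/q}$ and put $W=A-s$. Since $c\le0$, the map $f$ sends $(0,W]$ into $[-s-\nu W,-s)$.

The next $q-1$ iterates stay below those of the reference orbit, and end in $[-\nu W,0)$. One more iterate lands in $[(1-\nu)W,W)$. So $f^{q+1}$ contracts $[(1-\nu)W,W]$ into itself, and there is a $(q+1):1$ cycle that avoids 0. It persists when $s$ is lowered slightly, and this also produces a stable $q:1$ cycle, as in the proof of Theorem 1.

For part 3, note that $y_\pm\to1$ as $\kappa\to\infty$. Hence $A\to0$ and $T_1\to\delta+\ln(1/a)$, and (8) applies. ∎

## 6. Concluding remarks

We have determined, for every $q:p$, whether the circuit equations admit that rhythm at a given strong coupling. The result changes the picture of Santillán [2016] in three ways.

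First, a degenerate point does not require a flat PTC. For instantaneous pulses it occurs in the differential equations at the finite dose $k=T_c$, where one pulse just carries the capacitor from the lower threshold to the upper one.

Second, infinitely many tongues converge to that point, but infinitely many others do not. This is true of the fitted model as well as of the circuit equations.

Third, for pulses of finite width the tongues with $p\ge2$ that would reach the point end instead on the edges of other tongues, as Santillán suspected. The end points are displaced by amounts of order $\mathrm{R4}/\mathrm{R3}$. The $q:1$ tongues continue through an exponentially narrow strip, with bistability, and meet only at $\mathrm{R4}=0$. For ideal diodes and short pulses they meet near $\mathrm{NFF}=\ln4/\ln3$, rather than 2.

Our analysis concerns periodic rhythms in the strong-coupling region of Sec. 3. It does not describe weaker coupling, or responses with irrational rotation number. It also idealizes the diodes and the output stage of the master, and we have made no comparison with new measurements. The coexistence of the $1:1$ and $2:1$ rhythms, and the common end point of $3:2$, $4:3$ and $5:4$, involve only short periods and would be natural first tests.
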